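\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}

\begin{document}
\title{The phase transition in shortest-path percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shortest-path percolation one repeatedly picks two vertices of a graph at
random and, if their distance is at most a budget $C$, deletes the edges of a
shortest path between them. From simulations, Kim and Radicchi predicted that on
a sparse random graph with $C\to\infty$ the giant component disappears more
abruptly than in ordinary percolation, so that the two models lie in different
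universality classes. We prove this. Starting from $G(n,c/n)$, when a fraction
$p$ of the edges has been deleted, two random vertices are connected with
probability at least $p_c-p-o(1)$; in ordinary percolation this probability is
of order $(p_c-p)^2$. Thus the critical exponent $\beta$ is at most $1/2$, rather
than $1$. This holds for unlimited budgets and for budgets that diverge
arbitrarily slowly. We also show that the transition is sharp, and obtain the
same bound on the exponent for scale-free random graphs.
\end{abstract}

\section{Introduction and results}\label{sec_intro}

In 2024, Kim and Radicchi~\cite{KR} introduced \emph{shortest-path percolation},
a model for the way in which traffic uses up a network. At each step two
vertices are chosen uniformly at random. If they are joined in the current graph
by a path with at most $C$ edges, then a shortest path between them is chosen
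uniformly at random and its edges are deleted. The parameter
$C\in\{1,2,\ldots\}\cup\{\infty\}$ is the \emph{budget}. The case $C=\infty$ was
proposed independently by Meng, Hao, R\'ath and Kov\'acs~\cite{MHRK} as a model
of quantum communication, where sending a qubit consumes every link on its route.

For $C=1$ this is ordinary bond percolation. Simulating the process on sparse
Erd\H os--R\'enyi graphs with $n$ vertices, Kim and Radicchi found the usual
mean-field behaviour for $C=2$ and $C=3$ as well. For $C=\log n$, $n^{1/3}$ and
$\infty$ they found a more abrupt transition, and concluded that a diverging
budget takes the model out of the universality class of ordinary percolation.

Later, Kim, Cirigliano, Castellano, Sun, Jankowski, Poggialini and
Radicchi~\cite{SF} observed the same behaviour on scale-free graphs, for every
degree exponent tested. They pointed out that there is no analytical description
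of these findings, since generating functions and message passing require
independent edges. They also raised the possibility that the change of behaviour
occurs only when $C$ exceeds some threshold depending on $n$. Other choices of
path are considered by Ding, M\"unch and Lambiotte~\cite{DML}, and \cite{MHRK}
contains a heuristic analysis of a variant in which edges are also added. We know
of no earlier rigorous results on the transition for $C>1$.

Here we prove the prediction for diverging budgets. We show that whenever
$C\to\infty$ the exponent $\beta$ of the order parameter, if it exists, is at
most $1/2$; in ordinary percolation it is $1$. In particular, $C$ does not need
to exceed any $n$-dependent threshold for the model to leave the ordinary class.

The proof does not require the distribution of the remaining graph, which seems
to be very complicated. We use only that an edge which has not yet been deleted
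has had no influence on the process. This gives a one-sided comparison with
independent edges, known in percolation theory as \emph{deletion tolerance}
(see~\cite{NS,LS}). It turns out that deletion tolerance alone bounds the number
of edges lying in the middle of long paths, and these are essentially the only
edges that the process can delete before the transition.

\medskip
We run the process in continuous time on the vertex set $V=\{1,\ldots,n\}$, with
each pair of vertices chosen at rate $1$. Let $G_t$ be the graph at time $t$, let
$m=e(G_0)$, and let
\[
 p_t=1-e(G_t)/m
\]
be the fraction of edges deleted so far. For a graph $H$ on $V$, let $L_1(H)$ be
the order of its largest component, and set
\[
 \pi(H)=n^{-2}\sum_S |S|^2,
\]
where $S$ runs over the components of $H$. This is the probability that two
independent random vertices are connected; up to $O(1/n)$ it is the `network
availability' used as the order parameter in~\cite{MHRK}. If all components but
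one have order $o(n)$, then $\pi(H)=(L_1(H)/n)^2+o(1)$.

Define the \emph{critical point} $p_c$ to be the value of $p_t$ at the first
time that $L_1(G_t)\le\sqrt n$. Note that $p_c$ is a random variable. We write
\emph{whp} for `with probability tending to $1$ as $n\to\infty$'.

\begin{theorem}\label{th1}
Let $c>1$ and $\eps>0$ be fixed, and let $G_0=G(n,c/n)$. There is a constant
$A=A(c,\eps)$ such that, for any budget $C=C(n)$ with $A\le C\le\infty$, whp the
following statements hold for all $t\ge0$. Firstly,
\begin{equation}\label{main}
 \pi(G_t)\ge p_c-p_t-\eps.
\end{equation}
Secondly, if $p_t\ge p_c+\eps$, then
\begin{equation}\label{sharp}
 L_1(G_t)\le A\max\bigl\{\sqrt{\log n},\,(\log n)/C\bigr\}.
\end{equation}
\end{theorem}

When $C\to\infty$ the theorem applies for every $\eps>0$, so
$\pi(G_t)\ge p_c-p_t-o(1)$. For comparison, when $C=1$ we have
$p_c\to1-1/c$, and the limiting value of $\pi$ at $p_t=p$ is asymptotic to
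$4c^2(p_c-p)^2$ as $p$ increases to $p_c$. So a diverging budget is incompatible
with the critical behaviour of ordinary percolation. More precisely, if the
limiting value of $\sqrt\pi$ is $(p_c-p)^{\beta+o(1)}$, then $\beta\le1/2$.

The second statement shows that the transition is sharp: replacing $\sqrt n$ in
the definition of $p_c$ by any function $f(n)$ with $\log n\ll f(n)\ll n$ changes
$p_c$ by $o(1)$ when $C\to\infty$. It also gives another difference from ordinary
percolation, where the largest subcritical component has order $\log n$. Note
that \eqref{main} is not vacuous. Indeed, Luczak and McDiarmid~\cite{LM} showed
that whp one cannot split the giant component of $G(n,c/n)$ into two parts of
linear size by deleting $o(n)$ edges, so $p_c$ is bounded away from zero.

For budgets up to a small multiple of $\log n$ we obtain the square-root bound
for the largest component itself.

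\begin{theorem}\label{th2}
Let $c>1$ and $\eps>0$ be fixed, and let $G_0=G(n,c/n)$. There is a constant
$A=A(c,\eps)$ such that, if $A\le C\le(\log n)/A$, then whp
\[
 \bigl(L_1(G_t)/n\bigr)^2\ge p_c-p_t-\eps\qquad\text{for all }t\ge0.
\]
\end{theorem}

We turn to inhomogeneous graphs. For each $n$ let $w_1,\ldots,w_n$ be positive
weights. Write $w(S)=\sum_{x\in S}w_x$ and $W=w(V)$. We always assume that
\begin{equation}\label{ass}
 \liminf_{n\to\infty}\frac Wn>0
 \qquad\text{and}\qquad
 \lim_{u\to\infty}\limsup_{n\to\infty}\frac1n\sum_{x:\,w_x>u}w_x=0,
\end{equation}
so $W=\Theta(n)$. Set
\[
 \omega_{xy}=w_xw_y/W.
\]
Let $G(w)$ be the generalized random graph of Britton, Deijfen and
Martin-L\"of~\cite{BDM}, in which each edge $xy$ is present independently with
probability $\omega_{xy}/(1+\omega_{xy})$. Taking $w_x=cn/(n-c)$ for all $x$ gives
$G(n,c/n)$, and \eqref{ass} allows power-law degrees with any exponent greater
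than~$2$. The weighted version of $\pi$ is
\[
 \pi_w(H)=W^{-2}\sum_S w(S)^2.
\]
Let $p_c(\eps)$ be the value of $p_t$ at the first time that $L_1(G_t)<\eps n$.

\begin{theorem}\label{th3}
Let $G_0=G(w)$, where the weights satisfy \eqref{ass}. There is a constant $B$
with the following property. For every $\eps>0$ there is an $A$ such that, if
$A\le C\le\infty$, then whp for all $t\ge0$ we have
\[
 p_c(\eps)-p_t\le
 \min\Bigl\{\pi_w(G_t),\ B\pi(G_t)\log^2\bigl(e/\pi(G_t)\bigr)\Bigr\}+\eps.
\]
\end{theorem}

Since $B$ does not depend on $\eps$, this gives $\beta\le1/2$ whatever the degree
distribution. In ordinary percolation on $G(w)$, by contrast, the critical
behaviour depends on the tail of the weights; see~\cite{BJR}.

\subsection{Extensions and open questions}

The simulations in~\cite{KR} start from a random graph with a fixed number of
edges. Every exceptional event in the proofs of Theorems~\ref{th1} and~\ref{th2}
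has probability $o(n^{-1/2})$, while $G(n,c/n)$ has exactly $\lfloor cn/2\rfloor$
edges with probability $\Theta(n^{-1/2})$. Hence both theorems apply to that
model too.

The proofs make little use of the paths being shortest. They apply without change
if the paths of length at most $C$ between the two chosen vertices are ranked in
any order that is independent of $G_0$ and of the times at which pairs are chosen,
and the first available path is deleted. This includes deleting a uniformly
random available path, or the cheapest one for some fixed edge costs.

We do not determine $\beta$, and we do not show that $p_c$ converges. Under the
finite-size scaling ansatz of~\cite{KR}, with a single giant component, our bound
and the estimate $\beta/\bar\nu\approx0.21$ given there require $1/\bar\nu$ to be
at least about $0.42$. This agrees with the values near $0.5$ in~\cite{SF}, but
not with the value $0.18$ obtained in~\cite{KR} from the drift of the
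pseudocritical point.

Our results also allow a jump at $p_c$, so continuity of the transition remains
open. (For explosive percolation~\cite{ADS}, continuity was proved by Riordan and
Warnke~\cite{RW}.) Finally, we have not proved that the giant component is unique
when $C>(\log n)/A$; this is why Theorem~\ref{th1} is stated in terms of $\pi$.

\medskip
In Section~\ref{sec_proc} we construct the process and prove deletion tolerance.
Section~\ref{sec_inner} contains the main estimate, which holds for any
deletion-tolerant random graph, and in Section~\ref{sec_del} we apply it to the
process. Theorems~\ref{th1}, \ref{th2} and~\ref{th3} are then proved in
Sections~\ref{sec_ER}, \ref{sec_log} and~\ref{sec_inh}.

\section{The deletion process}\label{sec_proc}

In this section and the next two, $G_0=G(w)$ with weights satisfying \eqref{ass}.
Constants may depend on the sequence of weights, and $n$ is always assumed to be
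large. We note two consequences of \eqref{ass}. Firstly, for each $\gamma>0$
there is a $\delta>0$ such that every set of at most $\delta n$ vertices has
weight at most $\gamma n$. Secondly, $\E m\le W/2$, and counting only edges
between vertices of bounded weight shows that $\E m\sim W/2$. As $m$ is a sum of
independent indicators,
\begin{equation}\label{m}
 2m/W\to1\quad\text{in probability.}
\end{equation}

To construct the process, give each pair $\{o,d\}$ of distinct vertices a
Poisson process of rate $1$, whose points we call \emph{demands}. Each demand
carries a list of all $o$--$d$ paths with at most $C$ edges in the complete graph
on $V$. The list is in order of increasing length, with paths of equal length in
uniformly random order. All these choices are independent of each other and of
$G_0$. When a demand arrives, we delete the edges of the first path on its list
that is contained in the current graph. If there is such a path we say that the
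demand is \emph{served}; otherwise nothing happens. We take $t\mapsto G_t$ to be
right-continuous, and write $N_t$ for the number of demands served by time $t$.

\begin{lemma}\label{irrel}
Fix $G_0$ and the demands, and let $F\subseteq E(G_t)$. Up to time $t$, the
process started from $G_0-F$ serves the same demands as the process started from
$G_0$, using the same paths.
\end{lemma}
\begin{proof}
We use induction on the demands. Suppose that just before a demand at time
$s\le t$ the two graphs are $H$ and $H-F$. If no path on the list lies in $H$,
then none lies in $H-F$. Otherwise, let $P$ be the first one in $H$. The edges of
$P$ are deleted at time $s$, so none is in $F$. Hence $P$ is also the first path
on the list that lies in $H-F$.
\end{proof}

For a set $F$ of pairs, let $\omega^F=\prod_{e\in F}\omega_e$. We call a random
graph $H$ on $V$ \emph{deletion tolerant} if
\begin{equation}\label{DT}
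 \Pr(H=J\cup F)\le\omega^F\,\Pr(H=J)
\end{equation}
for every graph $J$ on $V$ and every set $F$ of non-edges of $J$. For $H=G_0$
this holds with equality. Let $H_i$ be the graph remaining after $i$ demands have
been served, taking $H_i$ to have no edges if fewer than $i$ are ever served.

\begin{corollary}\label{cDT}
For each $i\ge0$, the graph $H_i$ is deletion tolerant.
\end{corollary}
\begin{proof}
We may assume that $F\ne\emptyset$. Condition on the demands, so that $H_i$ is a
function $H_i(G)$ of the initial graph $G$. By Lemma~\ref{irrel}, the map
$G\mapsto G-F$ is an injection from $\{G:H_i(G)=J\cup F\}$ to $\{G:H_i(G)=J\}$.
Since $\Pr(G_0=G)=\omega^F\Pr(G_0=G-F)$, the result follows.
\end{proof}

We shall also need a crude bound on the speed of the process. Let $R_t$ be the
number of pairs of distinct vertices joined in $G_t$ by a path with at most $C$
edges.

\begin{lemma}\label{rate}
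Whp we have
\begin{equation}\label{Rint}
 \int_0^\infty R_t\,\mathrm dt\le W.
\end{equation}
If \eqref{Rint} holds and $L_1(G_t)\ge\delta n>1$, then
\begin{equation}\label{tbd}
 t\le\frac{2W}{\delta n\min\{C,\delta n-1\}}.
\end{equation}
\end{lemma}
\begin{proof}
Demands are served at rate $R_t$, and at most $m$ are served in total. So the
integral is a sum of at most $m$ initial terms of a sequence of independent
exponential variables with mean $1$, and \eqref{Rint} follows from \eqref{m}.
In a component with at least $\delta n$ vertices, each vertex has at least
$\min\{C,\delta n-1\}$ others within distance $C$. As $R_s\ge R_t$ for $s\le t$,
this gives \eqref{tbd}.
\end{proof}

\section{Inner edges}\label{sec_inner}

An edge $e$ of a graph $H$ is \emph{$k$-inner} if each endvertex of $e$ lies in a
component of $H-e$ with at least $k$ vertices. The two components may coincide.
Let $I_k(H)$ be the number of $k$-inner edges. The aim of this section is to prove
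the following result.

\begin{theorem}\label{inner}
For every $\eps>0$ there is a $k$ such that, for any deletion-tolerant random
graph $H$, the following holds with probability $1-\exp(-\Omega(n^{4/5}))$,
uniformly in $H$. For every set $F$ of at most $n^{3/4}$ edges of $H$,
\[
 I_k(H)\le\bigl(\pi_w(H-F)+\eps\bigr)W/2.
\]
\end{theorem}

The freedom to remove $F$ will be needed only in Section~\ref{sec_log}. The
reason for the bound is simple. If $e$ is not a bridge, then it joins two vertices
in the same component of $H-e$, and the sum of $\omega_{xy}$ over all such pairs
is at most $\pi_w(H)W/2$. What takes some work is to deal with inner edges that
are bridges, and to obtain a small failure probability. We start with two
deterministic lemmas.

\begin{lemma}\label{lip}
If $f$ is an edge of a graph $H$, then $I_k(H-f)\ge I_k(H)-5k^2$.
\end{lemma}
\begin{proof}
Let $J=H-f$, and suppose that $e\ne f$ is $k$-inner in $H$ but not in $J$. Then
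an endvertex of $e$ lies in a component $S_e$ of $J-e$ with fewer than $k$
vertices. Since $S_e$ is not a component of $H-e$ on the same vertex set, it
contains an endvertex $v$ of $f$. It suffices to show that for each of the two
choices of $v$ there are at most $2k^2$ such edges $e$.

All these edges lie in the component $K$ of $v$ in $J$, so the claim is clear if
$|K|<2k$. Otherwise each of them is a bridge of $K$, and $S_e$ is the side
containing $v$. For two distinct bridges of $K$, the sides containing $v$ either
cover $K$ or are strictly nested. Here they cannot cover $K$, so the sets $S_e$
form a chain, and there are fewer than $k$ of them.
\end{proof}

For a graph $J$ on $V$ and a vertex $x$, set
\[
 \phi_J(x)=\sum_f\frac1{|S_f(x)|},
\]
where $f$ runs over the bridges in the component of $x$, and $S_f(x)$ is the
component of $x$ in $J-f$. Roughly speaking, $\phi_J(x)$ is large when $x$ is at
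the tip of a long thin branch. Such vertices are always rare: each bridge
contributes exactly $2$ to $\sum_x\phi_J(x)$, so
\begin{equation}\label{phisum}
 \sum_{x\in V}\phi_J(x)\le2n.
\end{equation}
The next lemma says that cutting a typical inner bridge creates such a tip. Its
first step, bounding the number of branch points of a forest by the number of
leaves, is as in the argument of Burton and Keane~\cite{BK}.

\begin{lemma}\label{tip}
For all $\gamma,L>0$ there is a $k$ such that, in any graph $H$ on $V$, all but
at most $\gamma n$ of the $k$-inner bridges $e$ have an endvertex $x$ with
$\phi_{H-e}(x)\ge L$.
\end{lemma}
\begin{proof}
Choose $r$ so that $h=\sum_{i=1}^r1/i\ge2L/\gamma$, and then $k\ge4r/\gamma$.
Let $\cF$ be the forest whose edges are the $k$-inner bridges of $H$, and whose
nodes are the components left when all these bridges are removed. Each leaf of
$\cF$ contains at least $k$ vertices of $H$, so there are at most $n/k$ leaves.
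Hence the edges of $\cF$ can be partitioned into at most $2n/k$ paths whose
internal nodes have degree $2$ in $\cF$. Orient each of these paths.

Discard the last $r$ edges of each path; there are at most
$2rn/k\le\gamma n/2$ of these. Each remaining edge $e$ is followed on its path by
edges $f_1,\ldots,f_r$. Let $s_i(e)$ be the total number of vertices in the $i$
nodes between $e$ and $f_i$. If $x$ is the head of $e$, then these nodes make up
the component of $x$ in $H-e-f_i$, so
\[
 \phi_{H-e}(x)\ge\sum_{i=1}^r\frac1{s_i(e)}.
\]
A given vertex is counted in $s_i(e)$ for at most $i$ edges $e$. Thus
\[
 \sum_e\sum_{i=1}^r\frac{s_i(e)}{i^2}\le\sum_{i=1}^r\frac{in}{i^2}=hn,
\]
and the inner sum is at most $2h/\gamma$ for all but at most $\gamma n/2$ edges
$e$. For these edges the Cauchy--Schwarz inequality gives
\[
 \sum_{i=1}^r\frac1{s_i(e)}\ge\frac{h^2}{\sum_{i=1}^rs_i(e)/i^2}
 \ge\frac{\gamma h}2\ge L.\qedhere
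\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inner}]
Choose a constant $\gamma>0$ with $5\gamma n\le\eps W/2$, and then $L$ so that
every set of at most $2n/L$ vertices has weight at most $\gamma n$. Let $k$ be
given by Lemma~\ref{tip}.

For a graph $J$, let $U(J)$ be the set of pairs $xy$ such that either $x$ and $y$
are in the same component of $J$, or $\max\{\phi_J(x),\phi_J(y)\}\ge L$. By
\eqref{phisum}, the vertices with $\phi_J(x)\ge L$ have total weight at most
$\gamma n$. Hence, for every $J$,
\begin{equation}\label{Ubd}
 \sum_{e\in U(J)}\omega_e\le\pi_w(J)W/2+\gamma n.
\end{equation}
Call an edge $e$ of $J$ \emph{removable} if $e\in U(J-e)$. Any edge that is not a
bridge is removable, so by Lemma~\ref{tip}
\begin{equation}\label{rem}
 \text{every graph $J$ has at least $I_k(J)-\gamma n$ removable edges.}
\end{equation}

Set $j=\lceil n^{4/5}\rceil$, and fix $0\le a\le W/2+\gamma n$. Let $X_a$ be the
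number of tuples $(F,e_1,\ldots,e_j)$ with the following properties: $F$ is a set
of at most $n^{3/4}$ edges of $H$; the graph $J_0=H-F$ satisfies
$\pi_w(J_0)W/2\le a$; and each $e_i$ is a removable edge of $J_{i-1}$, where
$J_i=J_{i-1}-e_i$.

To bound $\E X_a$ we put the edges back in reverse order. By \eqref{DT},
\[
 \E X_a\le\sum_J\Pr(H=J)\sum\omega_{e_j}\cdots\omega_{e_1}\omega^F,
\]
where the inner sum is over the possible tuples with $J_j=J$. In any such tuple
$e_i\in U(J_i)$, and $\pi_w(J_i)W/2\le a$ since $J_i\subseteq J_0$. Moreover,
$J_i$ is determined by $J$ and $e_j,\ldots,e_{i+1}$. So by \eqref{Ubd} the sum
over each $e_i$ contributes a factor of at most $a+\gamma n$. The sum over $F$
contributes at most $\sum_{i\le n^{3/4}}(W/2)^i$. Thus
\[
 \E X_a\le(a+\gamma n)^j\exp\bigl(O(n^{3/4}\log n)\bigr).
\]

Let $\cE_a$ be the event that $I_k(H)\ge a+4\gamma n$, and that
$\pi_w(H-F)W/2\le a$ for some set $F$ of at most $n^{3/4}$ edges. By
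Lemma~\ref{lip}, deleting at most $n^{3/4}+j$ edges reduces $I_k$ by $o(n)$. So
when $\cE_a$ holds, \eqref{rem} leaves at least $a+2\gamma n$ choices for each
$e_i$ in turn, and $X_a\ge(a+2\gamma n)^j$. Since $a=O(n)$, Markov's inequality
gives
\[
 \Pr(\cE_a)\le\Bigl(\frac{a+\gamma n}{a+2\gamma n}\Bigr)^j
 \exp\bigl(O(n^{3/4}\log n)\bigr)=\exp\bigl(-\Omega(n^{4/5})\bigr).
\]
Suppose that $\cE_a$ fails for each of the $O(1)$ multiples $a$ of $\gamma n$ in
our range. Given $F$, let $a$ be the least such multiple with
$a\ge\pi_w(H-F)W/2$. Then
$I_k(H)<a+4\gamma n\le\pi_w(H-F)W/2+5\gamma n$, as required.
\end{proof}

\section{Counting the deleted edges}\label{sec_del}

We now show that, up to a small constant time $\eta$, almost all deleted edges are
far from the ends of their paths. We shall see later that when $C$ is large the
whole transition takes place before time $\eta$.

\begin{lemma}\label{few}
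For every $\delta>0$ there is an $\eta>0$ such that, whatever the budget, whp
$N_\eta\le\delta n$.
\end{lemma}
\begin{proof}
Choose constants $\ell$ and $u$ so that $W/\ell\le\delta n/3$, and so that the set
$X=\{x:w_x>u\}$ has weight at most $\delta n/4$. The deleted paths are edge
disjoint, so by \eqref{m} whp at most $\delta n/3$ of them have more than $\ell$
edges. The number of edges of $G_0$ meeting $X$ is a sum of independent indicators
with mean at most $w(X)$. So whp at most $\delta n/3$ deleted paths meet $X$.

Every other served demand is between two vertices joined in $G_0-X$ by a path
with at most $\ell$ edges. In $G_0-X$ all edge probabilities are $O(1/n)$, so the
number of such paths has mean and variance $O(n)$. Hence it is whp at most $Kn$,
for some constant $K$. Given such a $G_0$, the number of demands between these
pairs by time $\eta$ is Poisson with mean at most $K\eta n$. It remains to take
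$\eta=\delta/(4K)$.
\end{proof}

\begin{lemma}\label{key}
For every $\eps>0$ there is an $\eta>0$ such that, whatever the budget, whp
\[
 p_\eta-p_t\le\pi_w(G_t-F)+\eps
\]
for all $t\ge0$ and all sets $F$ of at most $n^{3/4}$ edges of $G_t$.
\end{lemma}
\begin{proof}
We may assume that $t\le\eta$. Let $k$ be given by Theorem~\ref{inner} with
$\eps/3$ in place of $\eps$. Every $G_t$ is one of the graphs $H_i$,
$0\le i\le\binom n2$. So by Corollary~\ref{cDT} and the union bound, whp
\[
 I_k(G_t)\le\bigl(\pi_w(G_t-F)+\eps/3\bigr)W/2
\]
for all $t$ and $F$. A path deleted after time $t$ is a path in $G_t$, and all
its edges except possibly the first $k$ and the last $k$ are $k$-inner in $G_t$.
Hence
\[
 m(p_\eta-p_t)\le I_k(G_t)+2kN_\eta.
\]
By Lemma~\ref{few} we can choose $\eta$ so that whp $2kN_\eta\le\eps W/6$. The
result now follows from \eqref{m}.
\end{proof}

The conclusions of both lemmas remain true if $\eta$ is decreased.

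\section{The Erd\H os--R\'enyi case}\label{sec_ER}

In this section and the next, $G_0=G(n,c/n)$ with $c>1$. Thus $\pi_w=\pi$,
$W\le3cn/2$, and $\omega_{xy}=c/(n-c)\ge1/n$.

\begin{lemma}\label{small}
For every $\eta>0$ there is an $A$ such that, if $C\ge A$, then whp
\[
 L_1(G_\eta)\le A\max\bigl\{\sqrt{\log n},\,(\log n)/C\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $k$ be the least integer exceeding the stated bound, and let
$\ell=\min\{C,k-1\}$. If $A\ge2$ and $n$ is large, then $\ell\ge A$ and
$k\ell\ge A\log n$.

Fix a tree $T$ on $k$ vertices of $V$. At least $k\ell/2$ pairs of its vertices
are within distance $\ell$ in $T$. Let $X$ be the number of demands between these
pairs by time $\eta$, and let $Y$ be the number of edges of $G_0$ that meet $V(T)$
but are not in $T$. If $T\subseteq G_\eta$, then all $X$ of these demands were
served, and each deleted an edge counted by $Y$. So in this case $X\le Y$.

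The variables $X$ and $Y$ and the event $\{T\subseteq G_0\}$ are independent.
Also, $X$ is Poisson with mean at least $\eta k\ell/2$, and $Y$ is binomial with
mean at most $ck$. Hence
\[
 \Pr(T\subseteq G_\eta)\le(c/n)^{k-1}\,\E2^Y\,\E2^{-X}
 \le(c/n)^{k-1}e^{ck-\eta k\ell/4}.
\]
There are $\binom nkk^{k-2}\le(en)^k$ choices for $T$. So, if $A$ is large
enough,
\[
 \Pr\bigl(L_1(G_\eta)\ge k\bigr)\le n\bigl(ce^{1+c-\eta\ell/4}\bigr)^k
 \le ne^{-\eta k\ell/8}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\eta$ be given by Lemma~\ref{key} with $\eps/2$ in place of $\eps$, and let
$A$ be given by Lemma~\ref{small}. Suppose that the conclusions of both lemmas
hold. Let $t_c$ be the first time that $L_1(G_t)\le\sqrt n$. Then $t_c\le\eta$,
so $p_c\le p_\eta$, and Lemma~\ref{key} with $F=\emptyset$ gives \eqref{main}.

Since $\pi(G_{t_c})\le n^{-1/2}$, the same lemma gives
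$p_\eta\le p_c+n^{-1/2}+\eps/2<p_c+\eps$. So if $p_t\ge p_c+\eps$ then $t>\eta$,
and \eqref{sharp} follows from Lemma~\ref{small}.
\end{proof}

\section{The case of small budgets}\label{sec_log}

To prove Theorem~\ref{th2} we must rule out several large components. The idea is
that a path of length $C+1$ whose internal vertices have degree $2$ can be used
only by a demand with an end inside it. So we can insert such a path, at a cost
of $e^{O(C)}$, without disturbing the process. We use this in a switching argument
(see, for example,~\cite{MW}), which plays the role of sprinkling~\cite{AKS}.

Fix a set $Z$ of $\lceil n^{2/3}\rceil$ vertices, and write $H^Z$ for the graph
obtained from $H$ by deleting all edges that meet $Z$. Let $\tau_j$ be the first
time at which at least $j$ edges have been deleted. If $m<j$, we take $G_{\tau_j}$
to have no edges.

\begin{lemma}\label{uniq}
For every $\delta>0$ there is an $A$ with the following property. If
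$2\le C\le(\log n)/A$ and $j=j(n)$ is deterministic, then whp all components of
$G_{\tau_j}^Z$ with at least $\delta n$ vertices lie in a single component of
$G_{\tau_j}$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_j$ and $H=G_\tau$, and call a component \emph{large} if it has
at least $\delta n$ vertices. Set $\kappa=e^{-c}/2$. Let $\cE$ be the event that

(a) two large components of $H^Z$ lie in different components of $H$,

(b) the bound \eqref{Rint} holds, and

(c) $G_0$ has at least $\kappa n^{2/3}$ isolated vertices in $Z$, and at least
$\kappa n$ outside $Z$.

\noindent
By Lemma~\ref{rate} and Chebyshev's inequality, (b) and (c) hold whp. So it
suffices to show that $\Pr(\cE)=o(1)$.

Let $b_t(x)$ be the number of other vertices within distance $C$ of $x$ in $G_t$,
and set $\La_x=\int_0^\infty b_t(x)\,\mathrm dt$. Call $x$ \emph{quiet} if
$\La_x\le6c/\delta$. When $\cE$ holds we have $\sum_x\La_x\le2W\le3cn$, so all
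but at most $\delta n/2$ vertices are quiet. Also, by \eqref{tbd},
\begin{equation}\label{tau}
 \tau\le3c/(\delta C).
\end{equation}

A \emph{link} is a sequence $\la=(x,z_1,\ldots,z_C,y)$ of distinct vertices, with
$z_1$ in $Z$ and all the others outside $Z$. Let $P_\la$ be the corresponding
path, which has $C+1$ edges. Let $\cE_\la$ be the event that $\cE$ holds, that
the $z_i$ are isolated in $G_0$, and that $x$ and $y$ are quiet vertices lying in
large components of $H^Z$ and in different components of $H$. Counting the
choices for $\la$ when $\cE$ holds, we have
\begin{equation}\label{fwd}
 \sum_\la\Pr(\cE_\la)\ge(\delta n/2)^2\,\kappa n^{2/3}\,(\kappa n/2)^{C-1}\Pr(\cE).
\end{equation}

Let $\cE_\la'$ be the event that $P_\la\subseteq H$, that each $z_i$ has degree
$2$ in $H$, and that $x$ and $y$ lie in large components of $H^Z$ and in different
components of $H-z_1$. We claim that
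\begin{equation}\label{switch}
 \Pr(\cE_\la')\ge n^{-(C+1)}e^{-18cC/\delta}\,\Pr(\cE_\la).
\end{equation}
If the $z_i$ are isolated in $G_0$, then demands involving them have no effect on
$(G_t)$. So $\cE_\la$ is determined by $G_0$ and the other demands. Condition on
these, and suppose that $\cE_\la$ holds. Call a demand $\{z_i,v\}$ at a time
$t\le\tau$ \emph{dangerous} if $v$ is on $P_\la$, or is within distance $C$ of $x$
or $y$ in $G_{t-}$. By \eqref{tau}, the number of dangerous demands is Poisson
with mean at most
\[
 C\bigl((C+1)\tau+\La_x+\La_y\bigr)\le18cC/\delta.
\]

Suppose that there is no dangerous demand, and let $(G_t')$ be the process started
from $G_0\cup P_\la$ with the same demands. Then $G_t'=G_t\cup P_\la$ for all
$t\le\tau$, by induction on the demands. Indeed, a demand that involves some $z_i$
and is not dangerous is served in neither process. For any other demand, a path
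using an edge of $P_\la$ would have to contain all $C+1$ of its edges, so the same
listed paths are available in both processes. Hence $\tau$ is unchanged, and
$\cE_\la'$ holds for $(G_t')$. Finally, for any graph $G$ in which the $z_i$ are
isolated,
\[
 \Pr(G_0=G\cup P_\la)\ge n^{-(C+1)}\Pr(G_0=G).
\]
Summing over $G$ proves \eqref{switch}.

Next we show that at most $\delta^{-2}$ of the events $\cE_\la'$ hold at once.
Suppose that $\cE_\la'$ holds, and let $S\ni x$ and $S'\ni y$ be the two (distinct)
large components of $H^Z$. Then $z_2\in S'$, so $z_1$ has a neighbour in each of
$S$ and $S'$. No other vertex of $Z$ has this property, since $x$ and $y$ are not
connected in $H-z_1$. So the pair $(S,S')$ determines $z_1$. As the $z_i$ have
degree $2$, it determines all of $\la$. There are at most $\delta^{-2}$ such
pairs, so $\sum_\la\Pr(\cE_\la')\le\delta^{-2}$.

Together with \eqref{fwd} and \eqref{switch}, this gives
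$\Pr(\cE)\le n^{-2/3}e^{KC}$, where $K$ depends only on $c$ and $\delta$. Taking
$A=10K$, we obtain $\Pr(\cE)=o(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Set $\delta=\eps/3$. Let $\eta$ be given by Lemma~\ref{key} with $\delta$ in place
of $\eps$, and let $A\ge2$ be large enough for Lemmas~\ref{small} and~\ref{uniq}.
Whp we have $p_c\le p_\eta$ and $n/2\le m\le cn$, at most $n^{3/4}$ edges of $G_0$
meet $Z$, and the conclusion of Lemma~\ref{key} holds. Also, whp the conclusion of
Lemma~\ref{uniq} holds for each of the $O(1)$ multiples $j\le cn$ of
$\lceil\delta n/4\rceil$. Assume all of this.

Consider one of these values $j\le m$. Components with fewer than $\delta n$
vertices contribute at most $\delta$ to $\pi(G_{\tau_j}^Z)$, and the others lie in
one component of $G_{\tau_j}$. Applying Lemma~\ref{key} with $F$ the set of edges
meeting $Z$, we find that
\begin{equation}\label{grid}
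 \bigl(L_1(G_{\tau_j})/n\bigr)^2\ge\pi(G_{\tau_j}^Z)-\delta
 \ge p_c-p_{\tau_j}-2\delta.
\end{equation}
Given $t$, let $j$ be the least multiple of $\lceil\delta n/4\rceil$ exceeding
$mp_t$. If $j>m$, then $p_t\ge1-\delta$ and there is nothing to prove. Otherwise
$\tau_j>t$, and since each demand deletes at most $C$ edges we have
$p_{\tau_j}\le p_t+\delta$. As $L_1(G_t)\ge L_1(G_{\tau_j})$, the result follows
from \eqref{grid}.
\end{proof}

\section{The inhomogeneous case}\label{sec_inh}

We return to $G_0=G(w)$. It remains to compare $\pi_w$ with $\pi$. The point is
that a vertex of large weight has many neighbours of degree $1$, and that hardly
any of the edges to them are deleted by time $\eta$.

\begin{lemma}\label{leaves}
There are constants $u_0,\kappa>0$ with the following property. Call a vertex $x$
\emph{poor} if in $G_0$ it has fewer than $\kappa w_x$ neighbours of degree $1$.
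For any fixed $u\ge u_0$ and $\gamma>0$, whp the poor vertices with $w_x>u$ have
total weight at most $(e^{-\kappa u/4}+\gamma)W$.
\end{lemma}
\begin{proof}
Choose $u_0$ so that $Y=\{y:w_y\le u_0\}$ has weight at least $W/2$, and set
$\kappa=e^{-2u_0}/6$. Let $Y_0$ be the set of isolated vertices of $G_0[Y]$. Each
$y\in Y$ lies in $Y_0$ with probability at least
$\prod_x(1+\omega_{xy})^{-1}\ge e^{-u_0}$, and these events have pairwise
covariances $O(1/n)$. So whp $w(Y_0)\ge e^{-u_0}W/3$. Condition on a graph
$G_0[Y]$ for which this holds.

The neighbourhoods of the vertices in $Y_0$ are now independent. For $y\in Y_0$
and $x\notin Y$, the probability that $x$ is the only neighbour of $y$ is at least
$e^{-u_0}\omega_{xy}$. So the number $\xi_x$ of such $y$ is a sum of independent
indicators with mean at least $2\kappa w_x$. By the Chernoff bound,
$\Pr(\xi_x<\kappa w_x)\le e^{-\kappa w_x/4}$.

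Choose $u_1$ so that the vertices with $w_x>u_1$ have total weight at most
$\gamma W/2$. Let $M$ be the total weight of the vertices $x$ with
$u<w_x\le u_1$ and $\xi_x<\kappa w_x$. Then $\E M\le e^{-\kappa u/4}W$. Changing
the neighbourhood of one $y\in Y_0$ changes $M$ by at most $2u_1$, so by the
bounded differences inequality~\cite{McD}, whp $M\le\E M+\gamma W/2$. Every poor
vertex outside $Y$ has $\xi_x<\kappa w_x$, so this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $u_0$ and $\kappa$ be as in Lemma~\ref{leaves}. Choose $\gamma>0$ with
$18\gamma^2\le\eps/2$, and an integer $u_*\ge u_0$ with
$e^{-\kappa u_*/4}\le\gamma$. By Lemmas~\ref{few} and~\ref{key}, there is an
$\eta>0$ such that whp $N_\eta\le\kappa\gamma W/2$ and
$p_\eta-p_t\le\pi_w(G_t)+\eps/2$ for all $t$. By Lemma~\ref{rate}, if $A$ is large
enough and $C\ge A$, then whp $L_1(G_\eta)<\eps n$, so $p_c(\eps)\le p_\eta$.
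Thus whp
\begin{equation}\label{wtd}
 p_c(\eps)-p_t\le\pi_w(G_t)+\eps/2\qquad\text{for all }t.
\end{equation}
This gives the first bound. For the second we need only consider $t\le\eta$.

We may assume that the conclusion of Lemma~\ref{leaves} holds for all integers
$u$ with $u_0\le u\le u_*$. Fix such a $u$, and let $S$ be a component of $G_t$.
Let $q_S$ be the total weight of the poor vertices in $S$ with weight greater than
$u$. Let $\ell_S$ be the number of pairs $(x,y)$ such that $x\in S$, the vertex
$y$ has degree $1$ in $G_0$, and $xy$ is an edge deleted by time $t$. Splitting
$S$ into vertices of weight at most $u$, heavier vertices that are not poor, and
the rest, we have
\[
 w(S)\le u|S|+\kappa^{-1}\bigl(|S|+\ell_S\bigr)+q_S.
\]
A path contains at most two vertices that have degree $1$ in $G_0$, so
$\sum_S\ell_S\le2N_\eta\le\kappa\gamma W$. Also,
$\sum_Sq_S\le(e^{-\kappa u/4}+\gamma)W$. Writing $\pi=\pi(G_t)$ and
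$\pi_w=\pi_w(G_t)$, the triangle inequality in $\ell^2$ gives
\[
 \sqrt{\pi_w}\le(u+\kappa^{-1})\frac nW\sqrt\pi+e^{-\kappa u/4}+2\gamma.
\]
Now take
\[
 u=\min\bigl\{u_*,\ \lceil u_0+2\kappa^{-1}\log(1/\pi)\rceil\bigr\},
\]
so that $e^{-\kappa u/4}\le\sqrt\pi+\gamma$. We obtain
$\sqrt{\pi_w}\le B_0\sqrt\pi\log(e/\pi)+3\gamma$, where $B_0$ depends only on
$u_0$, $\kappa$ and $\liminf W/n$, and in particular not on $\eps$. Hence
\[
 \pi_w\le2B_0^2\,\pi\log^2(e/\pi)+18\gamma^2.
\]
Together with \eqref{wtd}, this proves the theorem with $B=2B_0^2$.
\end{proof}

\end{document}
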